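\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\renewcommand\S{\mathcal{S}}
\renewcommand\H{\mathcal{H}}
\newcommand\B{\mathcal{B}}
\newcommand\bG{\mathbf{G}}
\newcommand\bW{\mathbf{W}}
\newcommand\T{\mathsf{T}}
\newcommand\ket[1]{\left|#1\right\rangle}
\newcommand\bra[1]{\left\langle#1\right|}
\newcommand\braket[2]{\left\langle#1\,\middle|\,#2\right\rangle}
\title{Gram--Schmidt factorization and Weingarten matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We derive the Collins--Matsumoto formula for the orthogonal Weingarten
matrix from the Gram--Schmidt factorization of a Gaussian matrix.
Neither zonal polynomials nor Jucys--Murphy elements are used.
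\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Haar integrals of polynomials in the entries of a unitary or orthogonal
matrix are governed by the Weingarten matrix $\bW$; see \cite{CMN} for a
survey. An expansion of $\bW$ over Young diagrams was obtained in
\cite{Collins,CS} for the unitary group, and by Collins and Matsumoto
\cite{CM} for the orthogonal group. The latter proof rests on the theory of
Gelfand pairs and on the value of zonal polynomials at $(1,\ldots,1)$.
The simplest proof known to us is that of Zinn-Justin \cite{ZJ}, developed
further in \cite{Mat-JM}. It factors a Gram matrix into Jucys--Murphy
elements by an inductive choice of coset representatives, diagonalizes the
factors with Young's orthogonal idempotents, and then finds which idempotents
survive averaging over the hyperoctahedral group. The eigenvalues of this Gram
matrix also appear in earlier work of Hanlon and Wales \cite{HW} on Brauer
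algebras.

In this note we prove the formula (Proposition~\ref{main}) from a single
identity, \eqref{key}, which comes from writing a matrix as an orthogonal
matrix times a triangular one. For a reflection, the identity discards the
diagrams with an odd row; for a Gaussian matrix, it gives the eigenvalues.
No induction is involved, and the decomposition of the space of pairings need
not be known in advance. The only substantial input from representation
theory is Young's construction of the irreducible modules of the symmetric
group.

The idea is borrowed from multivariate statistics. There, zonal polynomials
are studied as eigenfunctions of the Wishart expectation, with eigenvalues
computed by triangular factorization \cite{KLM,Takemura}, and the Gram matrix
is known to encode the Wishart moments \cite{GLM,Mat-Wishart}. The use of the
same factorization to restrict the diagrams is classical in the theory of
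spherical representations \cite{GW}. Our contribution is to run both arguments
at once, directly on pairings, so that these theories can be left out.
Section~\ref{secU} illustrates the method on the unitary group and is not
needed for section~\ref{secO}.

\subsection{From the Gram matrix to the Weingarten matrix}
Let the vectors $u_i$ span the invariants of a representation of a compact
group, and suppose that their Gram matrix $\bG$ is real. Averaging over the
group is then the operator $\sum_{i,j}\ket{u_i}\bW_{i,j}\bra{u_j}$, where the
{\em Weingarten matrix}\/ $\bW$ is the pseudo-inverse of $\bG$: the unique
symmetric matrix which commutes with $\bG$ and satisfies $\bG\bW\bG=\bG$ and
$\bW\bG\bW=\bW$.

For $\mu\vdash N$, let $\chi_\mu$ be the corresponding irreducible character
of the symmetric group $\S_N$. The central idempotents
\begin{equation}\label{char}
P_\mu=\frac{\chi_\mu(1)}{N!}\sum_{\sigma\in\S_N}\chi_\mu(\sigma)\,\sigma
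\end{equation}
sum to $1$ and annihilate one another. Since
$\chi_\mu(\sigma)=\chi_\mu(\sigma^{-1})$, they act by symmetric matrices in
any permutation representation. In such a representation, therefore,
\begin{equation}\label{pinv}
\bG=\sum_\mu g_\mu P_\mu
\qquad\text{implies}\qquad
\bW=\sum_{\mu:\ g_\mu\ne0} g_\mu^{-1}P_\mu ,
\end{equation}
and our task is to expand $\bG$ in this form.

\subsection{Triangular and Gaussian matrices}\label{sectools}
We shall use two classical lemmas, whose proofs we include. Let $\tau\ge N$
and $V=(\C^\tau)^{\otimes N}$. The group $\S_N$ permutes the factors of $V$,
and a $\tau\times\tau$ matrix $X$ acts on $V$ as $X^{\otimes N}$; we write
$Xv$ for $X^{\otimes N}v$. The two actions commute.

Let $e_1,\ldots,e_\tau$ be the standard basis of $\C^\tau$. To a diagram
$\mu\vdash N$ with rows of lengths $\mu_1,\mu_2,\ldots$ and columns of heights
$h_1,h_2,\ldots$ we attach the nonzero vector
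\[
t_\mu=(e_1\wedge\cdots\wedge e_{h_1})\otimes
(e_1\wedge\cdots\wedge e_{h_2})\otimes\cdots\ \in V,
\]
where a wedge product is the signed sum of the tensor products in all orders.
An upper triangular matrix $R$ multiplies $e_1\wedge\cdots\wedge e_h$ by
$R_{11}\cdots R_{hh}$, so that
\begin{equation}\label{hw}
R\,t_\mu=\Big(\prod_i R_{ii}^{\mu_i}\Big)\,t_\mu .
\end{equation}

\begin{lemma}\label{span}
$P_\mu V$ is spanned by the vectors $\sigma X t_\mu$, where $\sigma\in\S_N$
and $X$ is a real matrix.
\end{lemma}
\begin{proof}
Match the factors of $V$ with the boxes of $\mu$, read down successive
columns. Let $A$ be the sum of the permutations preserving each row, and $B$
the signed sum of those preserving each column. By Young's construction
\cite[Ch.~7]{Fulton}, $\C[\S_N]BA$ is the irreducible module labelled by
$\mu$. Hence $BA$ is a nonzero element of the minimal two-sided ideal
$\C[\S_N]P_\mu$ and generates it, which gives $P_\mu V=\C[\S_N]BAV$.
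Symmetric tensors are spanned by powers of real vectors, so $AV$ is spanned by
the pure tensors which carry one real vector $x_i$ all along row $i$, for each
$i$. Applying $B$ to such a tensor gives $Xt_\mu$, where $Xe_i=x_i$.
\end{proof}

By the Gram--Schmidt process, every real (resp.\ complex) square matrix can be
written $X=QR$, with $Q$ orthogonal (resp.\ unitary) and $R$ upper triangular
with $R_{ii}\ge0$. We call $X$ {\em Gaussian}\/ if its entries are independent
standard real (resp.\ complex) normal variables, with $\E|X_{ij}|^2=1$.

\begin{lemma}[Bartlett \cite{Bartlett}]\label{gauss}
Let $X=QR$ be Gaussian of size $\tau$, and let $\lambda$ have at most $\tau$
rows. With $\alpha=2$ in the real case and $\alpha=1$ in the complex case,
\[
\E\prod_i R_{ii}^{2\lambda_i}
=\prod_{(i,j)\in\lambda}\big(\tau+1-i+\alpha(j-1)\big).
\]
\end{lemma}
\begin{proof}
Almost surely $X$ is invertible, and $R_{ii}$ is the distance from its $i$th
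column to the span of the previous ones. Given those columns, it is the length
of a standard normal vector in dimension $m=\tau+1-i$. Thus the $R_{ii}$ are
independent. In polar coordinates, $R_{ii}^2$ has density proportional to
$s^{m/\alpha-1}e^{-s/\alpha}$, whose $k$th moment is
$m(m+\alpha)\cdots(m+(k-1)\alpha)$.
\end{proof}

We also use Wick's formula: the expectation of a product of centered jointly
normal variables is the sum, over all pairings of the factors, of the product
of the expectations of the pairs.

\section{The Weingarten matrix of the unitary group}\label{secU}
For $U(\tau)$ in degree $n$, the invariants are indexed by $\S_n$ and
$\bG_{\sigma,\sigma'}=\tau^{\operatorname{cycles}(\sigma^{-1}\sigma')}$. This
is the matrix of multiplication by the central element
$G=\sum_{\sigma}\tau^{\operatorname{cycles}(\sigma)}\sigma$ of $\C[\S_n]$.

\begin{prop}[\cite{Collins,CS}]
Let $d_\lambda=\prod_{(i,j)\in\lambda}(\tau+j-i)$. Then $\bW$ is the matrix of
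$\sum_{\lambda\vdash n,\ d_\lambda\ne0}d_\lambda^{-1}P_\lambda$ in the regular
representation of $\S_n$.
\end{prop}
\begin{proof}
Being central, $G=\sum_\lambda g_\lambda P_\lambda$, where the $g_\lambda$ are
polynomials in $\tau$. Take $\tau\ge N=n$ and a complex Gaussian matrix
$X=QR$. By Wick's formula,
\[
\E\prod_{a=1}^n\overline{X_{k_ai_a}}\,X_{k_aj_a}
=\sum_{\sigma\in\S_n}\prod_{a=1}^n
\delta_{k_a,k_{\sigma(a)}}\,\delta_{i_a,j_{\sigma(a)}} .
\]
Summing over $k_1,\ldots,k_n$ shows that $G$ acts on $V$ as
$\E\,(X^*X)^{\otimes n}$. Since $t_\lambda\in P_\lambda V$ by
Lemma~\ref{span}, we get from \eqref{hw} and Lemma~\ref{gauss} that
\[
g_\lambda\|t_\lambda\|^2=\E\,\|Xt_\lambda\|^2=\E\,\|Rt_\lambda\|^2
=d_\lambda\|t_\lambda\|^2 .
\]
So $g_\lambda=d_\lambda$ as polynomials, and \eqref{pinv} applies.
\end{proof}

\section{The Weingarten matrix of the orthogonal group}\label{secO}
Let $\B_n$ be the set of pairings of $\{1,\ldots,2n\}$, and $\C[\B_n]$ the
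vector space with basis $\B_n$, on which $\S_{2n}$ acts by relabelling.
Equip $V=(\C^\tau)^{\otimes 2n}$ with its standard bilinear form. The
invariants of $O(\tau)$ that we use are the tensors $u_\pi$, $\pi\in\B_n$,
defined by
\[
\braket{u_\pi}{x_1\otimes\cdots\otimes x_{2n}}
=\prod_{\{a,b\}\in\pi}x_a\cdot x_b .
\]
Their Gram matrix is
\[
\bG_{\pi,\pi'}=\braket{u_\pi}{u_{\pi'}}=\tau^{\operatorname{loops}(\pi,\pi')},
\]
where $\operatorname{loops}(\pi,\pi')$ counts the components of the graph
$\pi\cup\pi'$. Relabelling preserves this count, so $\bG$ commutes with
$\S_{2n}$. For $\lambda\vdash n$, put
\[
2\lambda=(2\lambda_1,2\lambda_2,\ldots),\qquad
c_\lambda=\prod_{(i,j)\in\lambda}(\tau+2j-1-i).
\]

\begin{prop}\label{gram}
For every $\tau$, we have $\bG=\sum_{\lambda\vdash n}c_\lambda P_{2\lambda}$
on $\C[\B_n]$.
\end{prop}
\begin{proof}
The entries on both sides are polynomials in $\tau$, so we may assume that
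$\tau$ is an integer $\ge 2n$ and use section~\ref{sectools} with $N=2n$.
Consider
\[
\Phi:V\to\C[\B_n],\qquad \Phi v=\sum_{\pi\in\B_n}\braket{u_\pi}{v}\pi .
\]
This map commutes with $\S_{2n}$, and $\Phi Qv=\Phi v$ for orthogonal $Q$.
It is onto, because $\pi$ is the image of the pure tensor which has $e_k$ at
both ends of the $k$th pair of $\pi$, for $k=1,\ldots,n$. Its transpose sends
$\pi$ to $u_\pi$. Hence, for a real Gaussian matrix $X$,
\begin{equation}\label{wick}
\Phi\Phi^\T=\bG,\qquad
\Phi^\T\Phi=\sum_{\pi\in\B_n}\ket{u_\pi}\bra{u_\pi}=\E\,X^{\otimes 2n},
\end{equation}
the last equality being Wick's formula
\[
\E\prod_{a=1}^{2n}X_{i_aj_a}
=\sum_{\pi\in\B_n}\prod_{\{a,b\}\in\pi}\delta_{i_a,i_b}\,\delta_{j_a,j_b}.
\]

Fix $\mu\vdash 2n$ and set $v_\mu=\Phi t_\mu$. For any orthogonal $Q$ and
upper triangular $R$, \eqref{hw} gives
\begin{equation}\label{key}
\Phi\,QR\,t_\mu=\Big(\prod_i R_{ii}^{\mu_i}\Big)\,v_\mu .
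\end{equation}
We use this identity three times.

(i) Every real matrix is of the form $QR$. By Lemma~\ref{span}, the space
$P_\mu\C[\B_n]=\Phi(P_\mu V)$ is therefore spanned by the vectors
$\sigma v_\mu$, $\sigma\in\S_{2n}$.

(ii) Take both $Q$ and $R$ to be the diagonal matrix which changes the sign of
$e_i$ only. Then $QR=1$, so $v_\mu=(-1)^{\mu_i}v_\mu$. By (i), $P_\mu$
vanishes on $\C[\B_n]$ unless $\mu=2\lambda$ for some $\lambda\vdash n$.

(iii) Let $\mu=2\lambda$, and take $X=QR$ real Gaussian. By \eqref{wick} and
Lemma~\ref{gauss},
\[
\bG\,v_\mu=\Phi\,(\Phi^\T\Phi)\,t_\mu=\E\,\Phi Xt_\mu
=\Big(\E\prod_iR_{ii}^{2\lambda_i}\Big)\,v_\mu=c_\lambda v_\mu .
\]
As $\bG$ commutes with $\S_{2n}$, (i) yields
$\bG P_{2\lambda}=c_\lambda P_{2\lambda}$.

Altogether,
$\bG=\sum_{\mu\vdash2n}\bG P_\mu=\sum_{\lambda\vdash n}c_\lambda P_{2\lambda}$.
\end{proof}

{\em Example:} for $n=2$ and $\mu=(2,2)$, we have
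$t_\mu=(e_1\wedge e_2)\otimes(e_1\wedge e_2)$ and
$v_\mu=2\,(13|24)-2\,(14|23)$. The eigenvalue is
$\E\,R_{11}^2R_{22}^2=\tau(\tau-1)$, as it should be for a matrix with
$\tau^2$ on the diagonal and $\tau$ elsewhere.

Proposition~\ref{gram} and \eqref{pinv} now give the formula, whether or not
$\bG$ is invertible.

\begin{prop}[Collins--Matsumoto]\label{main}
For all positive integers $n$ and $\tau$, the Weingarten matrix $\bW$ of
$O(\tau)$ is the matrix by which
\[
W=\sum_{\substack{\lambda\vdash n\\ c_\lambda\ne0}}c_\lambda^{-1}P_{2\lambda}
\]
acts on $\C[\B_n]$.
\end{prop}

In \cite{ZJ}, $\C[\B_n]$ is realized as the left ideal of $\C[\S_{2n}]$
generated by the average over the stabilizer $\H_n$ of a pairing, with one
basis vector for each coset in $\S_{2n}/\H_n$. Our action is then
multiplication on the left. Since $W$ is central, multiplication on the right
has the same matrix, and we obtain Proposition~5 of \cite{ZJ}.
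Finally, $c_\lambda\ne0$ exactly when the number $\ell(\lambda)$ of rows is at
most $\tau$, so \eqref{char} turns Proposition~\ref{main} into
\[
\bW_{\pi,\pi'}=\frac{1}{(2n)!}
\sum_{\substack{\lambda\vdash n\\ \ell(\lambda)\le\tau}}
\frac{\chi_{2\lambda}(1)}{c_\lambda}
\sum_{\substack{\sigma\in\S_{2n}\\ \sigma\cdot\pi'=\pi}}\chi_{2\lambda}(\sigma),
\]
which is Theorem~3.1 of \cite{CM}.

\end{document}
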